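\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Cross-Intersecting Families of Vectors:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Two families $A,B$ of vectors in $\{1,\dots,p_1\}\times\cdots\times\{1,\dots,p_n\}$
are {\em $r$-cross-intersecting} if each member of $A$ agrees with each member of
$B$ in at least $r$ coordinates. Pach and Tardos found the pairs maximizing
$|A|\cdot|B|$ when $\min p_i>r+1$ and when $\min p_i=r+1>4$. They also showed that
the optimal pairs are Hamming balls in at most $r+3$ coordinates when
$\min p_i\ge r/2+o(r)$. We give a short, self-contained proof of all three
statements, including the cases of equality. Markov's inequality and one double
count take the place of entropy, shifting, and the classification of small set
systems. The same argument improves $r/2+o(r)$ to $r/2+3$, and it confirms the
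conjecture that all optimal pairs are balls whenever $\min p_i\ge2\sqrt r+3$.
\end{abstract}

\section{Introduction}

By the theorem of Erd\H os, Ko, and Rado~\cite{EKR61}, if $n\ge2k$, then no
intersecting family of $k$-subsets of an $n$-set is larger than the family of all
$k$-subsets through one point. This note concerns an analogue of their theorem in
which sets are replaced by vectors, and one family by two.

\smallskip

Put $[k]=\{1,\dots,k\}$. Throughout the note, $1\le r\le n$ and
$2\le p_1\le\cdots\le p_n$ are integers, and
$$S_p=[p_1]\times\cdots\times[p_n],\qquad q=p_1,\qquad M=\prod_{i=r+1}^np_i.$$
Families $A,B\subseteq S_p$ are {\em $r$-cross-intersecting} if any $x\in A$ and
$y\in B$ satisfy $x_i=y_i$ for at least $r$ indices $i$. Following~\cite{PT15}, we
call such a pair {\em maximal} if $|A|\cdot|B|$ is as large as possible for the
given $p$ and $r$.

The {\em ball} of radius $k$ with center $z\in S_p$ in the coordinates
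$J\subseteq[n]$ is
$$U_k(J)=\{x\in S_p\;:\;x_i\ne z_i\mbox{ for at most $k$ indices }i\in J\}.$$
The center is suppressed in the notation. We say that $U_0(J)$ is obtained by
{\em fixing} the coordinates in $J$. Two concentric balls $U_k(J)$ and $U_l(J)$ are
$r$-cross-intersecting whenever $k+l\le|J|-r$. In particular, fixing the first $r$
coordinates shows that every maximal pair satisfies $|A|\cdot|B|\ge M^2$.

\smallskip

Most earlier work deals with the case $p_1=\dots=p_n$. For $A=B$, this case was
studied by Frankl and F\"uredi~\cite{FF80}, and solved by Ahlswede and
Khachatrian~\cite{AhK98} and by Frankl and Tokushige~\cite{FT99}. For two families,
Moon~\cite{Mo82} proved $|A|\cdot|B|\le M^2$ for $q>r+1$. Frankl, Lee, Siggers, and
Tokushige~\cite{FLST14} reached $q=r+1$ for $r\ge14$. Recently, Wu and
Feng~\cite{WF26} obtained the bound for all $r$ and all $q\ge r+1$, using shifting
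and generating sets.

Our subject is the main theorem of Pach and Tardos~\cite[Theorem~7]{PT15}, in which
the numbers $p_i$ may be different.

\medskip
\noindent
{\bf Theorem 1.} {\em Let $A,B\subseteq S_p$ be $r$-cross-intersecting.
\begin{enumerate}
\item If $q>r+1$, then $|A|\cdot|B|\le M^2$. Equality forces $A$ and $B$ to be one
and the same family, obtained by fixing $r$ coordinates.
\item If $q=r+1>4$, then $|A|\cdot|B|\le M^2$. Equality forces $A$ and $B$ to be one
and the same family, which is either obtained by fixing $r$ coordinates or is a
ball of radius $1$ in $r+2$ coordinates, each with $p_i=r+1$.
\item If $q\ge r/2+3$ and the pair is maximal, then $A$ and $B$ are balls in at
most $r+3$ coordinates.
\end{enumerate}}
\medskip

In~\cite{PT15}, part~3 is stated with an unspecified function $r/2+o(r)$ in place
of $r/2+3$. A different approach, by compressions and induction, is due to
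Borg~\cite{Bo16}. It applies in a more general setting, and it gives the bound
$M^2$ for $q\ge r+1$ if $r\ge7$, for $q\ge r+2$ if $r\ge4$, and for $q\ge r+3$ in
general. We know of no earlier proof of the whole of Theorem~1 besides the original
one.

\smallskip

A coordinate $i$ is {\em relevant} for the pair $(A,B)$ if changing only the
$i$\/th entry can take a vector out of $A$ or out of $B$. We keep the two-step plan
of Pach and Tardos: a maximal pair has few relevant coordinates, and a maximal pair
with few relevant coordinates consists of balls. Our versions of these steps are as
follows.

\medskip
\noindent
{\bf Theorem 2.} {\em If $q\ge4$, then every maximal pair has fewer than
$r+2\lceil r/(q-3)\rceil$ relevant coordinates.}

\medskip
\noindent
{\bf Theorem 3.} {\em Let $r\ge4$ and $q\ge5$. If the set $T$ of relevant
coordinates of a maximal pair $(A,B)$ satisfies $|T|\le r+3q/5$, then $A$ and $B$
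are concentric balls in the coordinates $T$, and their radii add up to $|T|-r$.}
\medskip

In~\cite{PT15}, the first step is an entropy estimate. The second uses the
log-concavity of the sizes of balls, a reduction to monotone families by shifting,
a connectivity argument to undo the shifts, and an examination of more than twenty
configurations. None of this is needed here, because both steps follow from one
observation. By Markov's inequality, a sizable part of each family lies in a
suitable ball. Raising the radius by one multiplies the size of this ball by a
large factor, which more than makes up for the part that was left out. Thus, for a
maximal pair, there can be no room to raise the radius.

Apart from the plan, we borrow two ideas, and we prove everything that we use. The
first assertion of Lemma~5 below, with the inequality~(\ref{slices}) behind it,
comes from~\cite[Lemma~9]{PT15} and goes back to Moon~\cite{Mo82}; we give a
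shorter derivation. The union bound in the proof of part~1 of Theorem~1 comes
from~\cite[Lemma~2]{PT15}, although we treat equality without induction.

\smallskip

Pach and Tardos conjectured that for $q\ge3$, every maximal pair consists of
balls~\cite[Conjecture~3]{PT15}. Their theorem confirms this for $q\ge r/2+o(r)$.
Theorems~2 and~3 give a much wider range with no further work.

\medskip
\noindent
{\bf Corollary 4.} {\em If $q\ge2\sqrt r+3$, then every maximal pair consists of
balls.}

\section{The center of a maximal pair}

From now on, we assume that $q\ge3$, that $(A,B)$ is a maximal pair, and that $T$
is its set of relevant coordinates. Write $|T|=r+s$.

Given $x\in A$ and $y\in B$, we can make $x$ differ from $y$ in every coordinate
outside $T$ without leaving $A$. Hence $x$ and $y$ agree in at least $r$
coordinates of $T$. In other words, $s\ge0$, and
\begin{equation}\label{dist}
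\mbox{any $x\in A$ and $y\in B$ differ in at most $s$ coordinates of $T$.}
\end{equation}
If $s=0$, then all members of $A\cup B$ coincide on $T$. By maximality, $A=B$ is
then obtained by fixing $r$ coordinates, and its size is at most $M$.

\medskip
\noindent
{\bf Lemma 5.} {\em For each $i\in T$, there is a value $z_i\in[p_i]$ such that
the proportion of vectors $x$ with $x_i\ne z_i$ is at most $1/p_i$, both in $A$ and
in $B$.

If all families that occur in maximal pairs have the same size, then both
proportions are strictly smaller than $1/p_i$.}
\medskip

\noindent
{\em Proof.} Put $\varepsilon=1/p_i$. For $c\in[p_i]$, let $a_c$ be the proportion
of vectors in $A$ whose $i$\/th entry is $c$. Let $A_c$ consist of all vectors of
$S_p$ that become members of $A$ when their $i$\/th entry is set to $c$, so that
$|A_c|=p_ia_c|A|$. Define $b_c$ and $B_c$ in the same way. For $c\ne d$, any member
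of $A_c$ agrees with any member of $B_d$ in at least $r$ coordinates other than
$i$. By the maximality of $(A,B)$,
\begin{equation}\label{slices}
a_cb_d\le\varepsilon^2\qquad(c\ne d),
\end{equation}
with equality if and only if $(A_c,B_d)$ is also maximal.

Suppose that all the numbers $a_c$ and $b_c$ equal $\varepsilon$. Given $c$ and
$c'$, choose $d\notin\{c,c'\}$. The pairs $(A_c,B_d)$ and $(A_{c'},B_d)$ are
maximal, and $(A_c\cup A_{c'},B_d)$ is $r$-cross-intersecting, so $A_c=A_{c'}$.
Similarly, $B_c=B_{c'}$. This means that $i$ is not relevant, a contradiction.

Thus, the largest of these $2p_i$ numbers exceeds $\varepsilon$. By symmetry, we
may assume that it is $a_c$. Summing (\ref{slices}) over $d\ne c$, we get
\begin{equation}\label{sum}
a_c(1-b_c)\le\varepsilon(1-\varepsilon).
\end{equation}
Since $a_c>\varepsilon$, this gives $b_c>\varepsilon$. Since $a_c\ge b_c$, it also
gives
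$$(b_c-\varepsilon)(1-\varepsilon-b_c)=b_c(1-b_c)-\varepsilon(1-\varepsilon)\le0.$$
Therefore $a_c\ge b_c\ge1-\varepsilon$, and we can take $z_i=c$.

Finally, $|A_c|\ge(p_i-1)|A|>|A|$. Under the hypothesis of the second assertion,
$A_c$ thus occurs in no maximal pair. Then (\ref{sum}) is strict, and the same
computation yields $a_c\ge b_c>1-\varepsilon$. \qed

\medskip

Complete the values $z_i$, $i\in T$, arbitrarily to a vector $z\in S_p$. All balls
below are centered at $z$, and we abbreviate $U_k(T)$ to $U_k$. A {\em defect} of a
vector $x$ is a coordinate $i\in T$ with $x_i\ne z_i$.

\medskip
\noindent
{\bf Lemma 6.} {\em For $J\subseteq T$ and an integer $j\ge0$, we have
\begin{equation}\label{markov}
|A\cap U_j(J)|\ge\left(1-\frac{|J|}{(j+1)q}\right)|A|,
\end{equation}
and likewise for $B$. If $J\ne\emptyset$ and all families that occur in maximal
pairs have the same size, then (\ref{markov}) is strict. Furthermore,
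\begin{equation}\label{growth}
|U_{j+1}(J)|\ge\frac{(|J|-j)(q-1)}{j+1}\,|U_j(J)|.
\end{equation}}

\noindent
{\em Proof.} By Lemma~5, the average number of defects in $J$ of a member of $A$ is
at most $|J|/q$, and it is strictly smaller under the additional hypothesis. Every
vector outside $U_j(J)$ has at least $j+1$ such defects, so (\ref{markov}) is
Markov's inequality.

A member of $U_j(J)$ can be given one new defect in $J$ in at least $(|J|-j)(q-1)$
ways. Each resulting vector lies in $U_{j+1}(J)$ and is produced at most $j+1$
times. This proves (\ref{growth}). \qed

\section{Comparing with balls: Proofs of Theorems~2 and~3}

\noindent
{\em Proof of Theorem 2.} Let $h=\lceil r/(q-3)\rceil$, so that $1\le h\le r$ and
$(r+2h)/h\le q-1$. Suppose that $T$ has a subset $J$ of size $r+2h$. For $j=h-1$,
inequality (\ref{markov}) shows that $|A|$ and $|B|$ are at most $q|U_{h-1}(J)|$,
while (\ref{growth}) gives
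$$|U_h(J)|\ge\frac{r+h+1}{h}\,(q-1)\,|U_{h-1}(J)|>2(q-1)|U_{h-1}(J)|
>q|U_{h-1}(J)|.$$
Two copies of $U_h(J)$ form an $r$-cross-intersecting pair, so $(A,B)$ is not
maximal, a contradiction. \qed

\medskip
\noindent
{\em Proof of Theorem 3.} We have $s\le3q/5$, and hence $s+1<q$. Let $k$ and $l$ be
the largest numbers of defects of a member of $A$ and of $B$, respectively. If
$k+l\le s$, then $A\subseteq U_k$ and $B\subseteq U_{s-k}$. These two balls are
$r$-cross-intersecting, so by maximality
\begin{equation}\label{balls}
A=U_k,\qquad B=U_{s-k},
\end{equation}
as required. It remains to rule out $k+l>s$.

Choose $x\in A$ with $k$ defects. If $k>s$, take $s+1$ of these defects. By
(\ref{markov}) with $j=0$, some $y\in B$ has none of them, contrary to
(\ref{dist}). So $k\le s$.

Now apply (\ref{markov}) with $j=0$ to the set of all defects of $x$. At least
$(1-k/q)|B|\ge\frac25|B|$ vectors $y\in B$ share no defect with $x$. Such a vector
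differs from $x$ at every defect of $x$ and at every defect of its own. By
(\ref{dist}), it lies in $U_{s-k}$. The same reasoning applies with $A$ and $B$
interchanged, so $l\le s$ and
$$\tfrac25|B|\le|U_{s-k}|,\qquad \tfrac25|A|\le|U_{s-l}|.$$

Suppose that $k+l>s$. Then $k\ge1$, and the balls $U_{s-k+1}$ and $U_{s-l}$ are
$r$-cross-intersecting. Consequently,
$$|U_{s-k+1}|\cdot|U_{s-l}|\le|A|\cdot|B|\le\frac{25}{4}\,|U_{s-k}|\cdot|U_{s-l}|.$$
However, $r+k\ge5$ and $s-k+1\le s\le 3q/5\le\frac34(q-1)$, so (\ref{growth}) gives
$$\frac{|U_{s-k+1}|}{|U_{s-k}|}\ge\frac{(r+k)(q-1)}{s-k+1}\ge\frac{20}{3}
>\frac{25}{4}.$$
This contradiction finishes the proof. \qed

\section{Proof of Theorem~1}

It is enough to consider maximal pairs. Indeed, once the bound $M^2$ is proved for
them, it holds for all pairs, and every pair attaining it is maximal.

\medskip
\noindent
{\em Part 1.} Let $q\ge r+2$. If $s>0$, choose $J\subseteq T$ with $|J|=r+1$. By
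(\ref{markov}),
\begin{equation}\label{chain}
\frac{|A|}{q}\le\left(1-\frac{r+1}{q}\right)|A|\le|U_0(J)|\le\frac{M}{p_{r+1}}
\le\frac Mq,
\end{equation}
and the same is true for $B$. Hence $|A|,|B|\le M$, and we have seen that this also
holds if $s=0$. As $|A|\cdot|B|\ge M^2$, we conclude that $|A|=|B|=M$ for {\em
every} maximal pair.

The strict form of (\ref{markov}) is therefore available. If $s>0$, it turns
(\ref{chain}) into $|A|<M$, which is false. So $s=0$, and $A=B$ is obtained by
fixing $r$ coordinates.

\medskip
\noindent
{\em Part 3.} Let $q\ge r/2+3$. If $r\le3$, then $q>r+1$, and part~1 applies. If
$r\ge4$, then $q\ge5$ and $\lceil r/(q-3)\rceil\le2$. Theorem~2 gives
$s\le3\le3q/5$, and Theorem~3 shows that $A$ and $B$ are balls in $r+s\le r+3$
coordinates.

\medskip
\noindent
{\em Part 2.} Let $q=r+1\ge5$. Then $r\ge4$ and $q\ge r/2+3$, so, as in the
previous paragraph, $s\le3$ and (\ref{balls}) holds. By symmetry, assume that
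$k\ge s-k$. If $k\ge2$, then $6\le|T|\le q+2$, and Lemma~6 with $j=1$ gives the
incompatible inequalities
$$|U_1|\ge\left(1-\frac{q+2}{2q}\right)|A|\ge\frac3{10}|U_2|
\qquad\mbox{and}\qquad|U_2|\ge10|U_1|.$$
Hence $k\le1$. The case $s=0$ has been settled, so we are left with
$(A,B)=(U_1,U_0)$ for $s=1$, and $(A,B)=(U_1,U_1)$ for $s=2$.

List the numbers $p_i-1$, $i\in T$, as $u_1\le\cdots\le u_{r+s}$; all of them are
at least $r$. With $W=|U_0|$, we have $|U_1|=(1+u_1+\cdots+u_{r+s})W$. Let $C$ be
obtained by fixing the $r$ coordinates that correspond to $u_1,\dots,u_r$. Then
$|C|\le M$ and, by maximality, $|A|\cdot|B|\ge|C|^2$.

If $s=1$, we reach a contradiction, because
$$|A|\cdot|B|\le\bigl(1+(r+1)u_{r+1}\bigr)W^2<(1+u_{r+1})^2W^2=|C|^2.$$
If $s=2$, then $|C|=(1+u_{r+1})(1+u_{r+2})W$, and
$$0\ge|C|-|U_1|=(u_{r+1}u_{r+2}-u_1-\cdots-u_r)W\ge u_{r+1}(u_{r+2}-r)W\ge0.$$
It follows that $|A|=|B|=|C|\le M$ and $u_{r+2}=r$. Thus, $A=B$ is a ball of radius
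$1$ in $r+2$ coordinates, each with $p_i=r+1$. \qed

\section{Smaller values of $q$}

Theorem~1 uses Theorem~3 only for $s\le3$. Allowing larger values of $s$ gives the
corollary.

\medskip
\noindent
{\em Proof of Corollary 4.} We have $q\ge5$. For $r\le3$, apply part~1 of
Theorem~1. For $r\ge4$, Theorem~2 yields
$$s\le2\left\lceil\frac r{q-3}\right\rceil-1<\frac{2r}{q-3}+1\le\sqrt r+1
<\frac{3q}5,$$
and Theorem~3 applies. \qed

\medskip

The conjecture of Pach and Tardos is not settled here in full. The proof of
Theorem~3 needs many members of $B$ to avoid all defects of a given member of $A$,
and (\ref{markov}) guarantees this only when there are fewer than $q$ such defects.
Theorem~2 allows $s$ to be about $2r/q$, so the method stops when $q$ is of order
$\sqrt r$. Nor do we treat the boundary cases $q=r+1\le4$, which lie outside
Theorem~1. For equal $p_i$, the bound $M^2$ in these cases can be found
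in~\cite{WF26}.

\end{document}
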